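\documentclass{amsart}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Specht-to-web transition matrix is unipotent because uncrossing moves left endpoints to the right}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Russell and Tymoczko proved that the transition matrix between the Specht and web bases of the symmetric group representation of shape $(n,n)$ is unipotent, and that its $(u,w)$ entry vanishes unless the web graph has a directed path from $u$ to $w$. We give a short, self-contained proof. A Specht vector is a matching whose arcs may cross. Of the two ways to resolve a crossing, one keeps the set of left endpoints and the other moves a single left endpoint to the right. This observation gives the diagonal entries, the vanishing entries, and the nonnegativity of all entries in one step. One further resolution recovers the theorem of Im and Zhu that the remaining entries are positive.
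\end{abstract}

\section{Introduction}

This paper concerns two bases of the irreducible representation of $S_{2n}$ of shape $(n,n)$ and the matrix that relates them. We determine the diagonal and the zero entries of that matrix by following the left endpoints of a matching as its crossings are resolved.

The first basis consists of the {\em Specht vectors} $v_T$ of the standard Young tableaux $T$ with two rows of length $n$. The second consists of {\em webs}, which are noncrossing matchings of $2n$ points on a line. A classical bijection $\psi$ takes tableaux to webs. The webs are also the vertices of a directed graph, the {\em web graph}, and we write $u \preceq w$ when it has a directed path from $u$ to $w$. Russell and Tymoczko proved that $v_T$ is the web $\psi(T)$ plus a linear combination of webs $u \prec \psi(T)$ \cite[Theorems 5.5 and 5.7]{RT}. They conjectured that every such $u$ has a positive coefficient \cite[Conjecture 5.8]{RT}.

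Their theorem has been proved in three ways. The original proof inducts along the web graph, after developing nesting numbers, a procedure for dragging arcs over subdiagrams, and a diamond lemma. The same authors later treated $\mathfrak{sl}_3$ \cite{RT3}, and Heard and Kujawa treated Hecke algebras \cite{HK}. A second route goes through the Kazhdan--Lusztig basis, in work of Garsia--McLarnan \cite{GM} and Naruse \cite{Naruse}. Im shortened it using parabolic Kazhdan--Lusztig polynomials \cite{Im}. On this route one must also identify webs with Kazhdan--Lusztig basis elements \cite{FKK} and compare Bruhat order with $\preceq$. Third, Hwang, Jang, and Oh encode the resolution of crossings by grid configurations and show that the entries count certain permutations. They characterize those permutations by Andr\'e cycles and deduce the theorem from the characterization \cite{HJO}.

The work closest to ours is Rhoades's proof that the entries are nonnegative \cite{Rhoades}. He resolves crossings with the classical three-term relation \cite{RTW}, and he takes unipotence from \cite{RT} as an input in order to fix a sign. Im and Zhu then completed the proof of the conjecture by constructing a suitable sequence of resolutions for each comparable pair \cite{IZ}.

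We show that Rhoades's induction proves the Russell--Tymoczko theorem itself, once it is made to record left endpoints. Lemma \ref{lemma: slide} says that moving a left endpoint to the left produces a larger web, and it is the only property of the order $\preceq$ that needs an argument. Proposition \ref{proposition: expansion} is the induction. Theorem \ref{theorem: main} restates it as the theorem of Russell and Tymoczko, and Corollary \ref{corollary: positive} proves their conjecture in one more paragraph. Beyond the definitions, we use only the fact that the standard Specht vectors form a basis.

The individual ingredients are not new. The map from webs to Specht vectors appears in \cite[Lemma 4.2]{RT11}, and Lemma \ref{lemma: equivariant} is Rhoades's observation, which we reprove. Lemma \ref{lemma: slide} is a form of the known fact that $\preceq$ is containment of Dyck paths \cite{RT3}, and it replaces \cite[Theorem 4.10]{RT}. Left endpoints of crossing matchings are also recorded in \cite{GLX, HJO}. Our contribution is the direct argument assembled from these ingredients, together with the short deduction of positivity.

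\section{Preliminaries on Tableaux, Matchings, and Webs}

\subsection{Specht vectors as polynomials}

A {\em tableau} is a filling of a $2 \times n$ grid that uses each of $1, \ldots, 2n$ once. It is {\em standard} if its rows and columns increase. Let $\mathcal{T}_n$ be the set of standard tableaux, and let $T_0$ be the one whose $j^{th}$ column contains $2j-1$ and $2j$. The group $S_{2n}$ permutes the entries of tableaux, and $s_i$ denotes the transposition of $i$ and $i+1$.

The {\em tabloid} $\{T\}$ is the tableau $T$ up to reordering within rows. We identify it with the monomial $\prod x_t \in \mathbb{C}[x_1, \ldots, x_{2n}]$, where $t$ runs over the top row of $T$. This respects the action of $S_{2n}$, which permutes the variables. The {\em Specht vector} $v_T$ is the sum of $\mathrm{sign}(\sigma)\{\sigma \cdot T\}$ over the permutations $\sigma$ that preserve each column of $T$. If the $j^{th}$ column has $t_j$ above $b_j$, then this sum factors as
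\[ v_T = (x_{t_1} - x_{b_1}) \cdots (x_{t_n} - x_{b_n}). \]
In particular $\sigma \cdot v_T = v_{\sigma \cdot T}$ for all $\sigma \in S_{2n}$. The {\em Specht module} $V^{\mathcal{T}_n}$ is the span of all Specht vectors, and the $v_T$ with $T \in \mathcal{T}_n$ form a basis of it \cite[Section 7.2]{Fulton}.

\subsection{Matchings and webs}

A {\em matching} $M$ is a partition of $\{1, \ldots, 2n\}$ into pairs, called {\em arcs}. We write an arc as $(a,b)$ when $a<b$, and as $\{a,b\}$ when the order is unknown. Let $L(M)$ be the set of left endpoints of the arcs of $M$, and put
\[ \Delta_M = \prod_{(a,b) \in M} (x_a - x_b). \]
This is the Specht vector of a tableau whose columns are the arcs of $M$, so $\Delta_M \in V^{\mathcal{T}_n}$. The columns of a standard tableau $T$ form a matching $M_T$. Then $v_T = \Delta_{M_T}$, and $L(M_T)$ is the top row of $T$.

Two arcs $(a,c)$ and $(b,d)$ {\em cross} if $a<b<c<d$. A {\em web} is a matching in which no two arcs cross. Let $\mathcal{W}_n$ be the set of webs and let $w_0 = M_{T_0}$.

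For every matching $M$ there is exactly one web $\overline{M}$ with $L(\overline{M}) = L(M)$. To build it, read from left to right and join each right endpoint to the nearest unmatched left endpoint before it. Any other choice would force a crossing. The usual bijection $\psi: \mathcal{T}_n \rightarrow \mathcal{W}_n$ is
\[ \psi(T) = \overline{M_T}. \]
It is a bijection because the top rows of standard tableaux and the sets $L(w)$ of webs are the same sets, namely the $n$-element subsets that contain at least half of each interval $\{1, \ldots, k\}$.

\subsection{The action on webs and the web graph}

Let $V^{\mathcal{W}_n}$ be the complex vector space with basis $\mathcal{W}_n$. The web representation of $S_{2n}$ on this space is defined as follows \cite{PPR, RT}. If $(i,i+1)$ is an arc of $w$ then $s_i \cdot w = -w$. Otherwise $w$ has two arcs $\{i,j\}$ and $\{i+1,k\}$. Replacing them with $(i,i+1)$ and $\{j,k\}$ gives another web $w'$, and $s_i \cdot w = w + w'$.

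The {\em web graph} has an edge $w \stackrel{s_i}{\longrightarrow} w'$ when in addition $j<i$ and $i+1<k$. Thus an edge labeled $s_i$ leaves $w$ exactly when $i \notin L(w)$ and $i+1 \in L(w)$, and in that case
\begin{equation}\label{equation: edge}
L(w') \text{ is obtained from } L(w) \text{ by replacing } i+1 \text{ with } i.
\end{equation}
Each edge lowers the sum of the left endpoints, so the graph is acyclic. We get a partial order by setting $u \preceq w$ when there is a directed path from $u$ to $w$. We write $u \prec w$ if also $u \neq w$.

\section{Left endpoints and the partial order}

By \eqref{equation: edge}, an edge moves a left endpoint one step to the left. This section shows that a longer move can be made along a path.

\begin{lemma}\label{lemma: slide}
Let $u$ be a web and suppose that $b<c$, where $b \notin L(u)$ and $c \in L(u)$. Then there is a web $w$ with $u \prec w$ such that $L(w)$ is obtained from $L(u)$ by replacing $c$ with $b$.
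\end{lemma}

\begin{proof}
Induct on $c-b$. If $c = b+1$, follow the edge labeled $s_b$ out of $u$. Otherwise choose $m$ with $b<m<c$ and use the inductive hypothesis twice. If $m \notin L(u)$, replace $c$ with $m$ and then $m$ with $b$. If $m \in L(u)$, replace $m$ with $b$ and then $c$ with $m$.
\end{proof}

\section{Resolving crossings in the Specht module}

In this section we expand $\Delta_M$ in terms of webs. Suppose that $M$ has crossing arcs $(a,c)$ and $(b,d)$ with $a<b<c<d$. There are two other ways to pair these four points, and neither is a crossing. Let $M_+$ be the matching that uses $(a,d)$ and $(b,c)$ instead, and let $M_-$ be the one that uses $(a,b)$ and $(c,d)$, as in Figure \ref{figure: resolution}. The identity
\[ (x_a-x_c)(x_b-x_d) = (x_a-x_d)(x_b-x_c) + (x_a-x_b)(x_c-x_d) \]
gives
\begin{equation}\label{equation: resolution}
\Delta_M = \Delta_{M_+} + \Delta_{M_-}.
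\end{equation}

\begin{figure}[h]
\begin{tikzpicture}[scale=0.6]
\foreach \s in {0,6,12} {
  \foreach \p/\q in {0/a,1/b,2/c,3/d} { \node at (\s+\p,-.55) {$\strut \q$}; }
}
\draw[thick] (0,0) arc (180:0:1);
\draw[thick] (1,0) arc (180:0:1);
\draw[thick] (6,0) arc (180:0:1.5);
\draw[thick] (7,0) arc (180:0:.5);
\draw[thick] (12,0) arc (180:0:.5);
\draw[thick] (14,0) arc (180:0:.5);
\foreach \p in {0,1,6,7,12,14} { \fill (\p,0) circle (4pt); }
\node at (4.5,.4) {$=$};
\node at (10.5,.4) {$+$};
\node at (1.5,-1.6) {$M$};
\node at (7.5,-1.6) {$M_+$};
\node at (13.5,-1.6) {$M_-$};
\end{tikzpicture}
\caption{Resolving a crossing, with left endpoints marked by dots}\label{figure: resolution}
\end{figure}

The dots in the figure stay fixed in $M_+$, while one of them moves to the right in $M_-$. The next result follows from this.

\begin{proposition}\label{proposition: expansion}
For every matching $M$ there are nonnegative integers $c_u$ such that
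\[ \Delta_M = \Delta_{\overline{M}} + \sum_{u \in \mathcal{W}_n, \ u \prec \overline{M}} c_u \Delta_u. \]
\end{proposition}

\begin{proof}
Induct on the positive integer $\ell(M) = \prod_{(a,b) \in M} (b-a)$. If $M$ is a web then $M = \overline{M}$ and the claim holds. Otherwise resolve a crossing $(a,c)$, $(b,d)$. Setting $x_i = -i$ for all $i$ in \eqref{equation: resolution} gives $\ell(M) = \ell(M_+) + \ell(M_-)$, so the inductive hypothesis applies to both $M_+$ and $M_-$.

Since $L(M_+) = L(M)$, we have $\overline{M_+} = \overline{M}$. Since $L(M)$ is obtained from $L(M_-)$ by replacing $c$ with $b$, Lemma \ref{lemma: slide} gives $\overline{M_-} \prec \overline{M}$. Adding the expansions of $\Delta_{M_+}$ and $\Delta_{M_-}$ proves the claim.
\end{proof}

\section{The equivariant map and its matrix}

It remains to read Proposition \ref{proposition: expansion} in web space. Define a linear map $\theta: V^{\mathcal{W}_n} \rightarrow V^{\mathcal{T}_n}$ by $\theta(w) = \Delta_w$ for each web $w$.

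\begin{lemma}[Rhoades]\label{lemma: equivariant}
The map $\theta$ commutes with the action of $S_{2n}$.
\end{lemma}

\begin{proof}
If $(i,i+1)$ is an arc of $w$ then $s_i \cdot \Delta_w = -\Delta_w$, as required. Otherwise $s_i \cdot w = w+w'$. Let $N$ be the matching obtained from $w$ by exchanging $i$ and $i+1$. The exchange reverses no arc, so $s_i \cdot \Delta_w = \Delta_N$. The matchings $w$, $w'$, and $N$ pair the points $i,i+1,j,k$ in the three possible ways and agree elsewhere. One of the three pairings is a crossing, and it belongs to $N$ because $w$ and $w'$ are webs. Hence \eqref{equation: resolution} gives $\Delta_N = \Delta_w + \Delta_{w'}$.
\end{proof}

We can now prove the theorem of Russell and Tymoczko, with Rhoades's nonnegativity included.

\begin{theorem}\label{theorem: main}
There is a unique $S_{2n}$-equivariant linear map $\phi: V^{\mathcal{T}_n} \rightarrow V^{\mathcal{W}_n}$ with $\phi(v_{T_0}) = w_0$, and it is an isomorphism. For $T \in \mathcal{T}_n$ and $w = \psi(T)$, write
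\[ \phi(v_T) = \sum_{u \in \mathcal{W}_n} c_u^w \, u. \]
Then $c_w^w = 1$, and $c_u^w = 0$ unless $u \preceq w$. Moreover every $c_u^w$ is a nonnegative integer.
\end{theorem}

\begin{proof}
By Proposition \ref{proposition: expansion}, the image of $\theta$ contains each $v_T = \Delta_{M_T}$. Both spaces have dimension $|\mathcal{T}_n| = |\mathcal{W}_n|$, so $\theta$ is an isomorphism. Its inverse $\phi$ is equivariant by Lemma \ref{lemma: equivariant} and sends $v_{T_0} = \Delta_{w_0}$ to $w_0$. These two properties force $\phi(v_{\sigma \cdot T_0}) = \sigma \cdot w_0$ for all $\sigma$, which proves uniqueness. Finally, take $M = M_T$ in Proposition \ref{proposition: expansion}, so that $\overline{M} = w$, and apply $\phi$ to both sides.
\end{proof}

The formula $\phi(v_{\sigma \cdot T_0}) = \sigma \cdot w_0$ shows that $\phi$ is the map of \cite[Definition 5.2]{RT}. When the webs are listed in any total order that extends $\preceq$, the matrix $(c_u^w)$ is upper-triangular with unit diagonal, which is \cite[Theorem 5.5]{RT}. The vanishing statement is \cite[Theorem 5.7]{RT}.

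We finish by showing that no other entries vanish. The inequality in the following proof can also be read off from the counting formula of \cite[Theorem 1.2]{HJO}.

\begin{corollary}[Im--Zhu]\label{corollary: positive}
The entry $c_u^w$ is positive if and only if $u \preceq w$.
\end{corollary}

\begin{proof}
Consider an edge $w \stackrel{s_i}{\longrightarrow} w'$ and let $w = \psi(T)$. Then $i$ lies in the bottom row of $T$ and $i+1$ lies in the top row, so $M_T$ has arcs $(a,i)$ and $(i+1,d)$. The tableau $T' = s_i \cdot T$ is standard because $i$ and $i+1$ share neither a row nor a column, and $\psi(T') = w'$ by \eqref{equation: edge}. The matching $M = M_{T'}$ has crossing arcs $(a,i+1)$ and $(i,d)$, and for this crossing $M_- = M_T$. Thus \eqref{equation: resolution} gives
\[ \phi(v_{T'}) = \phi(v_T) + \phi(\Delta_{M_+}). \]
The last term has nonnegative coefficients by Proposition \ref{proposition: expansion}, so $c_u^{w'} \geq c_u^w$ for every web $u$. Following a directed path from $u$ to $w$ now shows that $c_u^w \geq c_u^u = 1$ whenever $u \preceq w$. The converse is part of Theorem \ref{theorem: main}.
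\end{proof}

\end{document}
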